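\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\title{The exact range of weights in $L^2$ division and extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of continuous weights, depending on the size of the generators, for which a Skoda-type $L^2$ division estimate holds. The criterion is a family of Riccati inequalities in one real variable. From division we deduce the Ohsawa--Takegoshi--Manivel extension theorem with the best constant for every continuous gain, with no monotonicity or concavity assumption. In particular, the condition that Guan and Zhou impose on the gain is necessary for their estimate, and for Takakura's sharp division estimate.
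\end{abstract}

\maketitle

\section*{Introduction}

Each of the $L^2$ theorems of Skoda \cite{Sko72,Sko78} and of Ohsawa and Takegoshi \cite{OT87} can be used to prove a version of the other. T.~Ohsawa went from extension to division \cite{Ohs04}. R.~Albesiano went back \cite{Alb25}, by way of a division theorem for bounded generators whose constant and curvature conditions he expected not to be optimal. M.~Takakura then found a sharp division theorem \cite{Tak25}, which gives the optimal extension theorem of B{\l}ocki and Guan--Zhou \cite{Blo13,GZ15}; see also \cite{LMNZ26,Tak26}. These sharp results carry a \emph{gain}, that is, a weight depending on the size of the generators or of the section defining the subvariety (cf.\ \cite{MV07}). They require the gain to satisfy a differential inequality.

The purpose of this paper is to drop that requirement, and to decide for an arbitrary gain which estimates are true. Throughout, $I=(-\infty,t_*)$ with $t_*\le+\infty$, the functions $C,N:I\to(0,+\infty)$ are continuous, and $0<\delta\le+\infty$.

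\begin{definition*}
The pair $(C,N)$ is \emph{$\delta$-admissible} if for every compact interval $J\subset I$ and every $\eps>0$ there are real $\mathcal C^1$ functions $a,b$ on $J$ such that
\begin{equation}\tag{R}\label{eq:R}
 (a+\kappa b)'+\kappa(a+\kappa b)\ \ge\ C\,(a+\kappa b)^2\qquad\text{for all }\kappa\in\R,
\end{equation}
$a\ge 1/(N+\eps)$, and, if $\delta<+\infty$, $a\le(\delta+\eps)b$. We denote by $K_\delta(C)$ the least constant $K$ for which $(C,K)$ is $\delta$-admissible, and set $K_\delta(C)=+\infty$ if there is none.
\end{definition*}

A manifold is \emph{essentially Stein} if the complement of some hypersurface is Stein. In extension problems we ask that this hypersurface contain no component of the subvariety. We write $\sigma_k=\pi^k/k!$, normalize $|dz_1\wedge\dots\wedge dz_n|^2$ to be Lebesgue measure, and include the factor $i$ in curvature forms $\Theta$.

\begin{maintheorem}\label{thm:ext}
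Let $X$ be essentially Stein, and let $T$ be a holomorphic section of a Hermitian bundle $(E_Z,h_Z)$ of rank $k$, generically transverse to the zero section along each component of $Z=(T=0)$. Assume that $t:=\log h_Z(T,\bar T)<t_*$. Let $L\to X$ be a line bundle with a metric $e^{-\varphi}$, $\varphi$ quasi-plurisubharmonic, such that on $X\setminus Z$
\[
 \ddb(\varphi-\log\det h_Z)+s\,\ddb t\ge0\qquad\text{for all real }s\in[k,k+\delta].
\]
\begin{enumerate}
\item[(i)] If $K=K_\delta(C)$ is finite, then for every holomorphic section $f$ of $L|_Z\otimes K_Z$ with $\|f\|_Z^2:=\int_Z|f|^2e^{-\varphi}<+\infty$ there is a holomorphic section $F$ of $L\otimes\det E_Z\otimes K_X$ with $F|_Z=f\wedge\det(dT)$ and
\[
 \int_X|F|^2\,C(t)e^{-kt}\,e^{-\varphi}\det h_Z\ \le\ k\sigma_kK\,\|f\|_Z^2 .
\]
\item[(ii)] For every $k$, $\delta$ and $C$, this conclusion fails for some data if $K<K_\delta(C)$. It already fails with $X$ a Stein domain in $\C^k$ and $Z$ a point.
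\end{enumerate}
\end{maintheorem}

When $\delta=+\infty$, so that $t$ is plurisubharmonic, the best constant is given by
\begin{equation}\tag{V}\label{eq:V}
 \frac1{K_\infty(C)}=\inf_{y,\phi}\int_I\frac{(y')^2+(\phi'')_-\,y^2}{C}\,e^{\phi}\,dt .
\end{equation}
Here $x_-=\max(-x,0)$, and the infimum is over smooth real functions with $y=1$ and $\phi=0$ near $-\infty$, and $y=0$ near $t_*$. The competitors with $\phi=0$ account for the familiar constant $\int_IC$, but in general $K_\infty(C)$ is larger. Example~\ref{ex:step} computes it in such a case, where it is also strictly smaller than the constant that \cite{GZ15} gives for any majorant of $C$.

We prove (i) by Albesiano's method: an arbitrary extension is divided by the defining section and a small constant. The division theorem needed is the following. For a morphism $\gamma:V\to W$ of Hermitian bundles, let $X_\gamma$ be the set where $\gamma$ is onto. On $X_\gamma$ put
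\[
 t:=\log\det(\gamma\gamma^*),\qquad \gamma^+:=\gamma^*(\gamma\gamma^*)^{-1},\qquad
 \Xi:=\Tr\big(\Theta_V|_{(\ker\gamma)^\perp}\big)-\Tr\Theta_W .
\]

\begin{maintheorem}\label{thm:div}
Let $X$ be essentially Stein of dimension $n$, and let $\gamma:V\to W$ be a generically surjective morphism of holomorphic bundles with smooth Hermitian metrics and ranks $r_V>r_W$. Set $q=\min(n,r_V-r_W)$. Assume that $t<t_*$ and that on $\ker\gamma|_{X_\gamma}$
\[
 \Theta_V+s\,\Xi\otimes\Id\ \ge_{\rm Nak}\ 0\qquad\text{for all real }s\in[q,q+\delta].
\]
\begin{enumerate}
\item[(i)] If $(C,N)$ is $\delta$-admissible, then for every holomorphic section $g$ of $W\otimes K_X$ for which the right-hand side below is finite, there is a holomorphic section $f$ of $V\otimes K_X$ on $X_\gamma$ with $\gamma f=g$ and
\[
 \int_X|f|^2\,C(t)e^{-qt}\ \le\ \int_X|\gamma^+g|^2\,\big(C(t)+qN(t)\big)e^{-qt}.
\]
If $Ce^{-qt}$ is bounded away from $0$ near $-\infty$, then $f$ is holomorphic on $X$.
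\item[(ii)] Conversely, fix any $q\ge1$. Suppose that this conclusion holds for all such data in which $X$ is Stein of dimension $q$, $\gamma$ is a tuple of $q+1$ functions without common zeros, and the metrics are conformal to the standard ones. Then $(C,N)$ is $\delta$-admissible.
\end{enumerate}
\end{maintheorem}

Thus a single condition governs all dimensions and ranks. As usual, regularization allows a singular plurisubharmonic weight in both integrals. The known sharp theorems correspond to one particular solution of \eqref{eq:R}, and we can say exactly when it is available.

\begin{maincorollary}\label{cor:GZ}
Let $t_*=0$ and let $C$ be continuous and positive on $(-\infty,0]$. For $t>0$ set $C(t)=C(0)e^{-\delta t}$, or $C(t)=0$ if $\delta=+\infty$. Put $D(t)=\int_t^\infty C$ and $E(t)=\int_t^\infty D$.
\begin{enumerate}
\item[(i)] If the division estimate holds for all data with the pair $(C,N)$, then $N\ge D$ at every point of $I$.
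\item[(ii)] It holds for all data with $N=D$ if and only if $CE\le D^2$ on $I$.
\item[(iii)] If $D(-\infty)<+\infty$, the extension estimate holds for all data with $K=D(-\infty)$ if and only if $CE\le D^2$ on $I$.
\end{enumerate}
\end{maincorollary}

Up to strictness, $CE\le D^2$ is the condition of Guan and Zhou. The ``if'' parts of (ii) and (iii) are essentially in \cite{Tak25} and \cite{GZ15}, where sharpness is shown by cases of equality. To our knowledge the pointwise bound (i), the ``only if'' parts, and the optimal estimates for all other gains are new. Takakura asks in \cite{Tak26} whether sharp extension implies sharp division. Corollary~\ref{cor:GZ} shows that the two hold for the same integrable gains, although it does not provide the direct argument on a projective bundle that he has in mind.

For bounded generators take $C=e^{qt}$ and $\delta=(\alpha-1)q$ with $\alpha>1$. Then $C+qD=\frac\alpha{\alpha-1}$, so for $r_W=1$ and $|\gamma|\le1$ we get
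\[
 \int_X|f|^2\le\frac{\alpha}{\alpha-1}\int_X\frac{|g|^2}{|\gamma|^{2(q+1)}} .
\]
Likewise Theorem~\ref{thm:ext} gives the constant $\sigma_k\frac{\alpha}{\alpha-1}$ in the unweighted case. These special cases remove the factors $r_V$ and $k+1$ from Theorems B and A of \cite{Alb25}, under weaker curvature hypotheses; see Remark~\ref{rmk:compare}, which also discusses $r_W\ge2$.

The proof of Theorem~\ref{thm:div}(i), in Section~\ref{sec:div}, is the twisted Bochner--Kodaira method, applied to division by Varolin \cite{Var08} and Takakura. We only keep the full freedom in the choice of the twist. The main work, in Section~\ref{sec:nec}, is to show that this method loses nothing. If \eqref{eq:R} has no solution, convex duality gives a failure of a Hardy-type inequality on an interval, and we turn this failure into a counterexample using polynomials of high degree. Characterizing Hardy inequalities by an ODE is a familiar idea \cite{GM11}. The converse theorems of \cite{Tak25,LMNZ26} are of a different kind: they fix the gain and characterize the metric.

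\section{From division to extension}\label{sec:ext}

Consider first $X=\mathbb D^n$ and $Z=(z_1=0)$, with trivial metrics and $t_*>0$. Let $g$ be an extension of $f$ that is holomorphic near $\bar X$, and put $t_\eps=\log(|z_1|^2+\eps^2)$. Theorem~\ref{thm:div} with $N=K$ gives $g=z_1f_1+\eps f_2$. Then $F_\eps=\eps f_2$ extends $f$, and
\begin{equation}\label{eq:model}
 \int_X|F_\eps|^2C(t_\eps)e^{-t_\eps}\le\int_X|g|^2\big(C(t_\eps)+K\big)\frac{\eps^2}{(|z_1|^2+\eps^2)^2}.
\end{equation}
The last factor is $\pi$ times an approximate identity in $z_1$, so the term with $K$ tends to $\pi K\|f\|_Z^2$. The term with $C$ is at most a multiple of $\int_{\log\eps^2}^{t_1}C(t)\eps^2e^{-t}dt$ for a fixed $t_1\in I$. This tends to $0$ by dominated convergence, since $\int_IC\le K$ by \eqref{eq:ric} below.

In higher codimension, dividing by the components of $T$ would waste curvature. As in \cite{Man93} we reduce to codimension one instead, here by blowing up.

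\begin{proof}[Proof of Theorem~\ref{thm:ext}(i)]
After removing hypersurfaces that contain no component of $Z$, we may assume that $X$ is Stein, that $L$ and $E_Z$ are trivial, and that $dT$ has rank $k$ along $Z$. Indeed, a section satisfying the estimate extends across such a hypersurface: off $Z$ because it is locally $L^2$, and then everywhere by Hartogs' theorem.

Write $T=(T_1,\dots,T_k)$ and consider the Stein manifold
\[
 Y=\{(x,\zeta)\in X\times\C^{k-1}:\ T_j=\zeta_jT_1,\ 2\le j\le k\}.
\]
It contains the smooth divisor $Y_0=(T_1=0)=Z\times\C^{k-1}$, and $Y\setminus Y_0\cong X\setminus(T_1=0)$. Define $\eta$ and $\phi$ on $Y$ by
\[
 e^{-\eta}=|(1,\zeta)|_{h_Z}^2,\qquad \phi=\varphi-\log\det h_Z-k\eta .
\]
Then $\eta$ is smooth and $t=\log|T_1|^2-\eta$. The curvature hypothesis says that $\phi-s\eta$ is plurisubharmonic for real $s\in[0,\delta]$. We work on a relatively compact Stein open set $Y'\subset Y$. By the standard regularization (convolve in a Stein embedding and add a small strictly plurisubharmonic function), we may assume $\phi$ smooth there.

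Any holomorphic extension of $f\wedge\det(dT)$ to $X$ pulls back to $T_1^{k-1}g$, where $g$ is a holomorphic $n$-form on $Y$ with $g|_{Y_0}=f\wedge dT_1\wedge d\zeta$. Give $V=\mathcal O^{\oplus2}$ the metric $\operatorname{diag}(e^{-\phi},e^{-\phi-\eta})$, give $W=\mathcal O$ the metric $e^{-\phi-\eta}$, and take $\gamma=(T_1,\eps)$. Then $\log|\gamma|^2=t_\eps:=\log(e^t+\eps^2)$, which lies in $I$ on $Y'$ for small $\eps$. With $\vartheta=e^{t-t_\eps}\in[0,1]$,
\[
 \Xi=-\vartheta\,\ddb\eta,\qquad \Theta_V|_{\ker\gamma}+s\,\Xi=\ddb\phi-(s-1)\vartheta\,\ddb\eta\ge0\quad(1\le s\le1+\delta).
\]
So Theorem~\ref{thm:div} applies with $q=1$ and $N=K$. It gives $g=T_1f_1+F_\eps$, where $F_\eps=\eps f_2$ satisfies
\[
 \int_{Y'}|F_\eps|^2C(t_\eps)e^{-t_\eps}e^{-\phi-\eta}\le\int_{Y'}|g|^2\big(C(t_\eps)+K\big)\frac{\eps^2e^{-\phi-\eta}}{(|T_1|^2e^{-\eta}+\eps^2)^2}.
\]
As in \eqref{eq:model}, the upper limit of the right-hand side as $\eps\to0$ is at most
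\[
 \pi K\int_{Y_0}|f\wedge d\zeta|^2e^{-\phi}
 =\pi K\int_Z|f|^2e^{-\varphi}\int_{\C^{k-1}}\frac{\det h_Z\,|d\zeta|^2}{|(1,\zeta)|^{2k}_{h_Z}}
 =\pi\sigma_{k-1}K\|f\|_Z^2=k\sigma_kK\|f\|_Z^2 .
\]
The $F_\eps$ are locally uniformly bounded off $Y_0$, hence also near $Y_0$ by the maximum principle. Let $\eps\to0$, undo the regularization and exhaust $Y$. By Montel's theorem and Fatou's lemma we get a holomorphic $\tilde F$ on $Y$, equal to $g$ along $Y_0$, with
\[
 \int_Y|\tilde F|^2C(t)\,|T_1|^{-2}e^{-\phi}\le k\sigma_kK\|f\|_Z^2 .
\]
For $F=T_1^{k-1}\tilde F$ on $X\setminus(T_1=0)$, this is the estimate claimed. If $k=1$ then $Y=X$. If $k\ge2$, then $F$ extends to $X\setminus Z$ because it is locally $L^2$, and to $X$ by Hartogs' theorem. Its pullback is $T_1^{k-1}\tilde F$, so $F|_Z=f\wedge\det(dT)$.
\end{proof}

\section{Division with admissible weights (proof of Theorem~\ref{thm:div}(i))}\label{sec:div}

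\subsection{The Riccati inequalities}
Put $\Gamma=1/C$ and
\[
 \mathcal Q(a,b)=\begin{pmatrix}\Gamma&a&b\\ a&a'&\frac12(a+b')\\ b&\frac12(a+b')&b\end{pmatrix}.
\]
Evaluating this form on $(\xi,1,\kappa)$ and minimizing in $\xi$ shows that \eqref{eq:R} is equivalent to $\mathcal Q\ge0$. Its value on $(\xi_1,\xi_2,\xi_3-\xi_1)$ is
\[
 (\Gamma-b)\xi_1^2+(a-b')\xi_1\xi_2+a'\xi_2^2+(a+b')\xi_2\xi_3+b\xi_3^2 .
\]
Hence $0\le b\le1/C$. If $a>0$, then $b$ has no interior zero, since there we would have $b'=0$ and $a+b'=0$.

The matrix $\mathcal Q$ is linear in $(a,b,\Gamma)$. We may therefore start on a larger interval, mollify the triple, and multiply $\Gamma$ by a constant slightly less than $1$ and $(a,b)$ by a slightly smaller one. So if $(C,N)$ is $\delta$-admissible, then for all $J$ and $\eps$ there are \emph{smooth} $a,b,\Gamma$ on $J$, with $a,b$ satisfying the bounds in the definition, such that
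\begin{equation}\label{eq:scalar}
 0<b<\Gamma\le\frac1C,\qquad a'\ge\frac{(a+b')^2}{4b}+\frac{(a-b')^2}{4(\Gamma-b)} .
\end{equation}

We will also need the integrated form of \eqref{eq:R}. The function $m_\lambda=a-\lambda b$ satisfies $m_\lambda'\ge\lambda m_\lambda+Cm_\lambda^2$. So if $m_\lambda(s)>0$, then $m_\lambda$ stays positive to the right of $s$, where $(e^{\lambda t}/m_\lambda)'\le-Ce^{\lambda t}$. Thus
\begin{equation}\label{eq:ric}
 \frac1{m_\lambda(s)}\ge\int_s^{s'}C(t)e^{\lambda(t-s)}dt+\frac{e^{\lambda(s'-s)}}{m_\lambda(s')}\qquad(s\le s').
\end{equation}

\subsection{Curvature}
We use the twisted existence theorem of Ohsawa and Takegoshi in the following form \cite[Section 3]{Dem16}, \cite[Section 3]{Tak25}. Let $S$ be a Hermitian holomorphic bundle on a Stein manifold with a K\"ahler metric, and let $\eta,\lambda$ be smooth bounded positive functions. Assume that
\[
 B=\eta\,\Theta_S-\big(\ddb\eta+i\lambda^{-1}\partial\eta\wedge\dbar\eta\big)\otimes\Id
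\]
is Nakano positive, and view $B$ as an operator on $S$-valued $(n,1)$-forms. Then every $\dbar$-closed such form $v$ with $\int\langle B^{-1}v,v\rangle<+\infty$ equals $\dbar u$, where $\int|u|^2/(\eta+\lambda)\le\int\langle B^{-1}v,v\rangle$.

Remove hypersurfaces from $X$ so that what remains is Stein and contained in $X_\gamma$, and let $X'$ be a relatively compact Stein open subset of it. Then $t(X')$ lies in a compact interval $J\subset I$. Fix $\eps>0$ and take $a,b,\Gamma$ as in \eqref{eq:scalar}. Multiply the metrics of $V$ and $W$ by $e^{-c\eps\varrho}$, with $\varrho$ strictly plurisubharmonic and $c$ large and independent of $\eps$. This does not change $t$ or $\Xi$, and it makes $\Theta_V+s\Xi$ Nakano positive on $S:=\ker\gamma$ for $q\le s\le q+\delta+\eps$.

Let $\beta=\sum\beta_jdz_j$ be the second fundamental form of $S$, with values in $\operatorname{Hom}(S,S^\perp)$, and let $\omega_\beta=i\Tr\beta\wedge\beta^*$. For $\xi=\sum\partial_j\otimes\xi_j\in T_X\otimes S$, the Gauss--Codazzi formulas and Skoda's inequality \cite{Sko78} read
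\begin{gather*}
 \Theta_S(\xi,\xi)=\Theta_V(\xi,\xi)-\Big|\sum\beta_j\xi_j\Big|^2,\qquad \ddb t=\Xi+\omega_\beta,\\
 \Big|\sum\beta_j\xi_j\Big|^2\le q\,(\omega_\beta\otimes\Id)(\xi,\xi).
\end{gather*}

Define functions of $t$ by $\psi'=(a+b')/(2b)$, $\eta=be^{-\psi}$ and $\lambda=(\Gamma-b)e^{-\psi}$. Then
\[
 \eta\psi'-\eta'=ae^{-\psi},\qquad
 \eta\psi''-\eta''-\frac{(\eta')^2}{\lambda}=e^{-\psi}\Big(a'-\frac{(a+b')^2}{4b}-\frac{(a-b')^2}{4(\Gamma-b)}\Big)\ge0 .
\]
Hence, for the metric $h_Ve^{-qt-\psi(t)}$ on $S$,
\[
 e^{\psi}B\ \ge\ b\,(\Theta_S+q\,\ddb t)+a\,\ddb t\ \ge\ b\Big(\Theta_V+\big(q+\tfrac ab\big)\Xi\Big)+a\,\omega_\beta\ >\ a\,\omega_\beta .
\]
The form $v=\dbar(\gamma^+g)=-\beta^*\gamma^+g$ takes values in $S$. By Skoda's inequality it satisfies $\langle B^{-1}v,v\rangle\le qe^\psi a^{-1}|\gamma^+g|^2$. Since $\eta+\lambda\le e^{-\psi}/C$, we obtain an $S$-valued $u$ with $\dbar u=v$ and
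\[
 \int_{X'}|u|^2C(t)e^{-qt}\le q\int_{X'}|\gamma^+g|^2\big(N(t)+\eps\big)e^{-qt}.
\]
Now $f=\gamma^+g-u$ is holomorphic, $\gamma f=g$, and $|f|^2=|\gamma^+g|^2+|u|^2$. Let $\eps\to0$ and then exhaust, using Montel's theorem and Fatou's lemma. The limit satisfies the estimate. It extends across the removed hypersurfaces wherever $C(t)e^{-qt}$ is locally bounded away from $0$. \qed

\section{Necessity (proofs of Theorems~\ref{thm:ext}(ii) and \ref{thm:div}(ii))}\label{sec:nec}

\subsection{Reduction to $\delta=+\infty$}
Call the data \emph{flat} if every metric is the standard one multiplied by $e^{-\varphi}$, with the same smooth plurisubharmonic $\varphi$ for $V$ and $W$ (respectively, for $L$, while $h_Z$ is standard). Flat data satisfy the curvature hypotheses with $\delta=+\infty$. We will show that an estimate valid for all flat data forces $\infty$-admissibility. Let us check that this also settles the case $\delta<+\infty$.

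Fix $s_1\in I$. Take a smooth convex $\chi$ on $\R$ that vanishes on $(-\infty,s_1]$ and is such that $\tau-\chi(\tau)$ is nondecreasing and eventually equal to a constant in $I$. Put
\[
 C_1(\tau)=C(\tau-\chi(\tau))e^{-\delta\chi(\tau)},\qquad N_1(\tau)=N(\tau-\chi(\tau))e^{-\delta\chi(\tau)}\qquad(\tau\in\R).
\]
Given flat division data, with no bound on $\gamma$, let $\psi=\chi(\log|\gamma|^2)$. Give $V$ and $W$ the weights $\varphi+(q+\delta)\psi$ and $\varphi+(q+\delta+1)\psi$. Then $t=\log|\gamma|^2-\psi\in I$ and $\Xi=-\ddb\psi$, so the hypotheses of Theorem~\ref{thm:div} hold. Its estimate for $(C,N)$ is precisely the flat estimate for $(C_1,N_1)$. For extension, let $\psi=\chi(\log|T|^2)$, take $h_Z=e^{-\psi}\Id$, and give $L$ the weight $\varphi+\delta\psi$. The estimate for $(C,K)$ becomes the flat estimate for $(C_1,K)$.

In either case we get an $\infty$-admissible pair on $\R$ that agrees with the given one on $(-\infty,s_1]$, and whose gain is a constant multiple of $e^{-\delta t}$ for large $t$. Fix $J=[s_0,s_1]$ and $\eps>0$, and take $a,b$ for this pair on $[s_0,R]$. Suppose that $a(s)>(\delta+\eps)b(s)$ for some $s\in J$, and let $\lambda=\delta+\eps/2$. Then $m_\lambda(s)\ge(1-\frac{\lambda}{\delta+\eps})a(s)$ is bounded below by a positive constant independent of $s$ and $R$. For large $R$ this contradicts \eqref{eq:ric}, because $\int^\infty C_1e^{\lambda t}dt=+\infty$. So $a\le(\delta+\eps)b$ on $J$, and the given pair is $\delta$-admissible.

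For the rest of the section, $\delta=+\infty$ and the data are flat.

\subsection{Duality}

\begin{lemma}\label{lem:dual}
{\rm(a)} Suppose that
\begin{equation}\label{eq:H}
 \int\frac{t''\,y^2}{N(t)}\,e^\phi\,dx\le\int\frac{(y')^2+(\phi'')_-\,y^2}{C(t)}\,e^\phi\,dx
\end{equation}
for all smooth convex increasing $t:[x_-,x_+]\to I$, all smooth real $\phi$, and all real $y\in\mathcal C_c^\infty(x_-,x_+)$. Then $(C,N)$ is $\infty$-admissible.

{\rm(b)} Formula \eqref{eq:V} holds.
\end{lemma}

\begin{proof}
(a) Suppose that there are no $a,b$ for some $J$ and $\eps$. Then the affine space of pairs $\big(\mathcal Q(a,b),\,a-\frac1{N+\eps}\big)$ misses the open cone of continuous pairs on $J$ whose first entry is positive definite and whose second entry is positive. By the Hahn--Banach theorem there are a positive semidefinite matrix of measures $G$ and a positive measure $\mu$ on $J$, not both zero, such that
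\[
 \int\Tr\big(\mathcal Q(a,b)\,G\big)+\int\Big(a-\frac1{N+\eps}\Big)\mu\le0\qquad\text{for all }a,b\in\mathcal C^1(J).
\]
The part that is linear in $(a,b)$ must vanish. So, as distributions on $\R$,
\begin{equation}\label{eq:cons}
 G_{22}'=2G_{12}+G_{23}+\mu,\qquad G_{23}'=2G_{13}+G_{33},
\end{equation}
and $\int G_{11}/C\le\int\mu/(N+\eps)$. If $\mu=0$, the first row of $G$ vanishes. Testing with $b=1$ and $a=ce^t$, for small $c>0$, then gives $G=0$, which is impossible. Therefore
\begin{equation}\label{eq:gap}
 \int\frac{G_{11}}{C}<\int\frac{\mu}{N}.
\end{equation}

Both \eqref{eq:cons} and \eqref{eq:gap} survive a narrow mollification, so we may assume that $G$ and $\mu$ are smooth with compact support in $I$. Take a smooth $y_0\ge0$ that is positive exactly on an interval $J'\Subset I$ containing these supports. Adding to $G$ a small multiple of $(y_0',y_0,0)^{\otimes2}$ preserves \eqref{eq:cons} and \eqref{eq:gap}, and makes $G_{22}>0$ on $J'$. Define $p>0$, $\phi$ and $y>0$ on $J'$ by
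\[
 p'/p=\mu/G_{22},\qquad \phi'=G_{23}/G_{22},\qquad G_{22}=p\,y^2e^\phi .
\]
Near the ends of $J'$, the functions $p$ and $\phi$ are constant and $y$ is a multiple of $y_0$, so all three extend smoothly to $I$.

The first equation in \eqref{eq:cons} gives $y'/y=G_{12}/G_{22}$. Taking a Schur complement, we find
\[
 G=p\,e^\phi\,(y',y,\phi'y)^{\otimes2}+G^\perp,
\]
where $G^\perp\ge0$ has zero second row. The second equation in \eqref{eq:cons} becomes
\[
 (p\phi')'y^2e^\phi=2G^\perp_{13}+G^\perp_{33}\ge-G^\perp_{11}.
\]
Hence
\begin{equation}\label{eq:pure}
 G_{11}\ge\big(p\,(y')^2+((p\phi')')_-\,y^2\big)e^\phi,\qquad \mu=p'y^2e^\phi .
\end{equation}
Change variables by $dx=dt/p$. Then $t(x)$ is convex and increasing, and \eqref{eq:gap} and \eqref{eq:pure} contradict \eqref{eq:H}.

(b) Let $(C,K)$ be $\infty$-admissible, and let $y,\phi$ be as in \eqref{eq:V}. Take $a,b$ on a large interval $[s_0,s_1]$. We have
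\[
 0\le\mathcal Q(y',y,\phi'y)\,e^\phi=\Big(\frac{(y')^2}{C}-b\phi''y^2\Big)e^\phi+\big((a+b\phi')y^2e^\phi\big)' .
\]
Integrating and using $0\le b\le1/C$, we see that the integral in \eqref{eq:V} is at least $a(s_0)\ge1/(K+\eps)$.

If $(C,K)$ is not $\infty$-admissible, take smooth $G,\mu$ as in (a). Add $\int_t^\infty\mu$ to $G_{22}$ and replace $\mu$ by $0$. Then \eqref{eq:cons} still holds, and \eqref{eq:gap} reads $\int G_{11}/C<G_{22}(-\infty)/K$. Continue as in (a), now with $y_0=1$ near $-\infty$. We may take $p=1$ and normalize $G_{22}(-\infty)=1$ and $\phi(-\infty)=0$. By \eqref{eq:pure}, the integral in \eqref{eq:V} is less than $1/K$.
\end{proof}

\subsection{Punctures and polynomials}
The function $\phi$ in \eqref{eq:H} and \eqref{eq:V} need not be convex. We will produce its concave part by removing points from the domain. Write $\phi$ as the difference of two convex functions with second derivatives $(\phi'')_\pm$, and approximate them. It is then enough to treat
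\begin{equation}\label{eq:phi}
 \phi(x)=\phi_+(x)-\sum_j\lambda_j\max(x-s_j,0),
\end{equation}
with $\phi_+$ smooth and convex, finitely many distinct $s_j$ and $\lambda_j>0$, and with $(\phi'')_-\,dx$ replaced by the masses $\lambda_j$ at $s_j$. In the case of \eqref{eq:V} we may keep $\phi_+=0$ near $-\infty$.

Let $x=\log|w|^2$ for $w\in\C$. For $l\to\infty$ take points $w_j=w_{j,l}$ with $\log|w_j|^2\to s_j$, and put
\[
 \zeta_j=(w/w_j)^l,\qquad \varphi_l=\phi_+(x)-\sum_j\frac{\lambda_j}{l}\log|1-\zeta_j|^2 .
\]
Off the finite set $\mathcal Z_l=\bigcup_j\{\zeta_j=1\}$, the function $\varphi_l$ is smooth and subharmonic. It tends to $\phi$ locally uniformly off the circles $x=s_j$.

\begin{lemma}\label{lem:punct}
Let $y(x)$ be smooth and real, with $y=0$ for large $x$ and $y$ constant near $-\infty$, and let $\Gamma(x)>0$ be continuous. There are real Lipschitz functions $Y_l$, supported in the support of $y$ and vanishing near $\mathcal Z_l$, such that $Y_l=y$ near $w=0$, $Y_l\to y$ locally uniformly off the circles $x=s_j$, and
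\[
 \frac1\pi\int\Gamma\,|\partial_{\bar w}Y_l|^2e^{\varphi_l}\,dA\ \longrightarrow\ \int\Gamma\,(y')^2e^\phi\,dx+\sum_j\lambda_j(\Gamma y^2e^\phi)(s_j).
\]
\end{lemma}

\begin{proof}
Let $\chi(x)$ be a compactly supported cutoff equal to $1$ near each $s_j$, and set
\[
 \theta_l=\prod_j\left(\frac{|1-\zeta_j|^2}{\max(1,|\zeta_j|^2)}\right)^{\chi\lambda_j/l}.
\]
Then $\theta_l\le1+o(1)$, $\theta_l\to1$ in $\mathcal C^1$ off the circles, and $\theta_le^{\varphi_l}\to e^\phi$ locally uniformly.

Consider the measure $\pi^{-1}\theta_l^{-1}|\partial_{\bar w}\theta_l|^2dA$. Its mass away from the circles tends to $0$. Near the $j$-th circle, use the coordinate $\zeta_j$ inside and $1/\zeta_j$ outside, each of degree $l$. With $c=\lambda_j/l$, the mass there is
\[
 \frac{2l}\pi\,c^2\int_{|\zeta|<1}|1-\zeta|^{2c-2}dA+o(1)=\frac{2l}{\pi}\,c^2\,\frac{\pi}{2c}+o(1)=\lambda_j+o(1).
\]
This gives the stated limit for $y\theta_l$. The cross term tends to $0$ by the Cauchy--Schwarz inequality, since the measure concentrates on a null set. Finally take $Y_l=y\max(\theta_l-\eps_l,0)/(1-\eps_l)$, with $\eps_l\to0$ fast enough.
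\end{proof}

Let $\omega=\frac{i}{2\pi}\partial\dbar\log|z|^2$, so that $\int_{\PP^q}\omega^q=1$. The next lemma is a standard use of Gaussian polynomials (cf.\ \cite{SZ99}).

\begin{lemma}\label{lem:poly}
Let $q\ge1$. There are pairs $P=(P_1,P_2)$ of linearly independent homogeneous polynomials of degree $M$ on $\C^{q+1}$ such that, as $M\to\infty$, the function $\sigma=\log|z|^2-\frac1M\log|P|^2$ on $\PP^q$ satisfies
\[
 \inf\sigma\ge-o(1),\qquad \int_{\PP^q}\big(|\sigma|+|d\sigma|^2\big)\,\omega^q\to0,
\]
and $\frac1M\log|P_1|^2\to0$ in $L^1$ of the unit sphere.
\end{lemma}

\begin{proof}
Take independent standard complex Gaussian coefficients in the basis $\sqrt{M!/\alpha!}\,z^\alpha$. This law is unitarily invariant. At $(1,0,\dots,0)$, the value of $P$ is a standard Gaussian in $\C^2$. Its derivatives in $z_1,\dots,z_q$ are independent of it and have variance $M$. Since $|P|^{-2}$, $\log|P|$ and $\log|P_1|$ are integrable at that point, the expectations of $|\sigma|$, $|d\sigma|^2$ and $\frac1M|\log|P_1|^2|$ are $O(1/M)$ at every point of the sphere. Moreover $\sup_{|z|=1}|P|^2$ is at most the sum of the squared moduli of the coefficients, whose expectation is $2\binom{M+q}{q}$. Now apply Markov's inequality.
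\end{proof}

\subsection{Extension}
Assume that the flat extension estimate holds with the constant $K$. Take $y$ as in \eqref{eq:V} and $\phi$ as in \eqref{eq:phi}, and let $\mathcal I$ be the value of the integral in \eqref{eq:V}. By Lemma~\ref{lem:dual}(b), we must show that $K\ge1/\mathcal I$.

Let $P_1$ be the polynomial on $\C^k$ given by Lemma~\ref{lem:poly}, or $P_1=z^M$ if $k=1$. Along a subsequence, $|P_1|^{1/M}\to1$ almost everywhere on the sphere. Choose $t'\in I$ to the right of the support of $y$. Let $X$ be the ball $\log|z|^2<t'$ with the hypersurfaces $P_1=e^{Ms_j/2}$ removed. It is a Stein domain, on which
\[
 \varphi=\phi_+(\log|z|^2)-\sum_j\frac{\lambda_j}M\log\big|1-e^{-Ms_j/2}P_1\big|^2
\]
is smooth and plurisubharmonic, with $\varphi(0)=0$. Taking $T=z$, we get a holomorphic function $F$ on $X$ with $F(0)=1$ that satisfies the estimate. In polar coordinates the estimate reads
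\[
 \int_{\PP^{k-1}}\Phi_M\,\omega^{k-1}\le K,\qquad \Phi_M([z]):=\frac1\pi\int\big(|F|^2e^{-\varphi}\big)(wz)\,C(\log|w|^2)\frac{dA}{|w|^2}\quad(|z|=1).
\]
On almost every line, $\varphi$ restricts to a weight $\varphi_l$ as in Lemma~\ref{lem:punct}, with $l=M$. The Cauchy--Pompeiu formula gives $1=-\frac1\pi\int F(wz)\,\partial_{\bar w}Y_l\,\frac{dA}{w}$, and hence
\[
 1\le\Phi_M\cdot\frac1\pi\int|\partial_{\bar w}Y_l|^2\frac{e^{\varphi_l}}{C}\,dA .
\]
So $\liminf\Phi_M\ge1/\mathcal I$ almost everywhere, and Fatou's lemma gives $K\ge1/\mathcal I$. This proves Theorem~\ref{thm:ext}(ii). \qed

\subsection{Division}
Assume that the flat division estimate holds for $(C,N)$ in dimension $q$. We prove \eqref{eq:H} in four steps.

\smallskip\noindent\emph{Step 1: a test form.}
Let $X$ be Stein of dimension $q$ and let $\gamma=z:X\to\C^{q+1}\setminus\{0\}$, with $\tau=\log|z|^2<t_*$. Let $R$ be the Euler field on $\C^{q+1}$, let $dz=dz_0\wedge\dots\wedge dz_q$, and put
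\[
 \Omega=\iota_Rdz,\qquad \xi_j=|z|^{-2q}\,\iota_R\iota_{\partial_j}dz .
\]
Using $d(\iota_R\iota_{\partial_j}dz)=q\,\iota_{\partial_j}dz$ and $\iota_R\partial\tau=1$, one finds
\[
 \partial\xi_j=q\,\bar z_j|z|^{-2q-2}\,\Omega,\qquad \sum z_j\xi_j=0 .
\]
Pull these forms back to $X$. Let $g=h\Omega$ be a holomorphic $q$-form of finite norm, with $h$ meromorphic. Let $f$ be the solution given by the estimate, and put $u=f-\bar zg/|z|^2$. By orthogonality,
\begin{equation}\label{eq:u}
 \int_X|u|^2C(\tau)e^{-q\tau-\varphi}\le q\int_X|g|^2N(\tau)e^{-(q+1)\tau-\varphi}.
\end{equation}
Let $\mathcal Y$ be real and Lipschitz with compact support. Since $\sum f_j\wedge\bar\xi_j=\sum u_j\wedge\bar\xi_j$, Stokes' theorem applied to $\mathcal Y\sum f_j\wedge\bar\xi_j$ gives
\[
 q\,\Big|\int_X\mathcal Y\,g\wedge\bar\Omega\,e^{-(q+1)\tau}\Big|=\Big|\int_X\sum_ju_j\wedge\dbar\mathcal Y\wedge\bar\xi_j\Big| .
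\]
We also have the pointwise identities
\[
 |\Omega|^2e^{-(q+1)\tau}=\frac{\pi^q}{q!}\,\omega^q,\qquad
 e^{q\tau}\sum_j|\partial\mathcal Y\wedge\xi_j|^2=\frac{\pi^q}{(q-1)!}\,\frac i{2\pi}\partial\mathcal Y\wedge\dbar\mathcal Y\wedge\omega^{q-1},
\]
which by invariance need only be checked at $z=(1,0,\dots,0)$. The Cauchy--Schwarz inequality and \eqref{eq:u} now give $|I_1|^2\le I_2I_3$, where
\begin{equation}\label{eq:I}
 I_1=\int_X\mathcal Yh\,\omega^q,\quad
 I_2=\int_X|h|^2N(\tau)e^{-\varphi}\omega^q,\quad
 I_3=\int_X\frac{e^\varphi}{C(\tau)}\frac i{2\pi}\partial\mathcal Y\wedge\dbar\mathcal Y\wedge\omega^{q-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the manifolds.}
Let $t(x)=\max_{0\le j\le m}(p_jx+c_j)$ map $[x_-,x_+]$ into $I$, with rational slopes $p_0<\dots<p_m$ and corners $x_1<\dots<x_m$ in $(x_-,x_+)$. Put $\Delta_j=p_j-p_{j-1}$, and let $\mathsf c_j$ be the uniform probability measure on the circle $\log|w|^2=x_j$. Let $\Sigma$ be the annulus $x_-<\log|w|^2<x_+$ with finitely many points removed, none of them on these circles. Let $\varphi$ be smooth, subharmonic and bounded below on $\Sigma$. Let $Y$ be real and Lipschitz with compact support in $\Sigma$, and let $h_1,\dots,h_m\in\R$. We claim that
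\begin{equation}\label{eq:claim}
 \Big(\sum_j\Delta_jh_j\int Y\,d\mathsf c_j\Big)^2\le\Big(\sum_j\Delta_jh_j^2N(t(x_j))\int e^{-\varphi}d\mathsf c_j\Big)\cdot\frac1\pi\int_\Sigma|\partial_{\bar w}Y|^2\frac{e^\varphi}{C(t)}\,dA .
\end{equation}

Let $M\to\infty$ through integers for which all $Mp_j$ are integers. Set
\[
 e_j=e^{Mc_j/2}w^{Mp_j},\qquad A=(A_1,A_2)=\Big(\sum_{j\text{ even}}e_j,\ \sum_{j\text{ odd}}e_j\Big).
\]
At each point, the monomials other than the largest one and its two neighbors are exponentially smaller than it, uniformly on the annulus. So $t_M:=\frac1M\log|A|^2$ tends to $t$ uniformly. Similarly, the Wronskian $\mathcal W=A_1A_2'-A_2A_1'$ is the sum of the terms $\mathcal W_j=\pm(e_{j-1}e_j'-e_je_{j-1}')$, up to an error $O(e^{-cM})|A|^2$ with $c>0$. Put
\[
 h=\sum_jh_j\mathcal W_j/\mathcal W,\qquad \nu=\frac{|\mathcal W|^2}{\pi|A|^4}\,dA=[A]^*\omega_{\PP^1}.
\]
The quotient $\mathcal W_j/|A|^2$ is exponentially small away from the $j$-th circle. Near that circle, $|\mathcal W_j|^2dA/(\pi|A|^4)$ is asymptotic to the pullback of $\omega_{\PP^1}$ by the monomial $e_j/e_{j-1}$, which has degree $M\Delta_j$. Therefore, weakly,
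\begin{equation}\label{eq:weak}
 \frac\nu M\to\sum\Delta_j\mathsf c_j,\qquad \frac{h\,\nu}M\to\sum\Delta_jh_j\mathsf c_j,\qquad \frac{|h|^2\nu}M\to\sum\Delta_jh_j^2\mathsf c_j .
\end{equation}

Take $P$ from Lemma~\ref{lem:poly} and $t'\in I$ with $t'>\max t$. For $U\in U(2)$ define
\[
 \hat X_U=\{(z,w)\in\C^{q+1}\times\Sigma:\ UP(z)=A(w)\},\qquad X_U=\hat X_U\cap\{\log|z|^2<t'\}.
\]
By Euler's identity, the differential of $UP-A$ is onto at $(z,w)\in\hat X_U$ unless $[z]$ is critical for $[UP]$ and $w$ is critical for $[A]$. Both maps to $\PP^1$ have finitely many critical values. So for almost every $U$, $X_U$ is a Stein manifold of dimension $q$. Euler's identity also gives, along $X_U$,
\[
 \Omega\wedge d(UP-A)_1\wedge d(UP-A)_2=\pm M\,\mathcal W\,dz\wedge dw .
\]
Thus $\Omega|_{X_U}$ is divisible by $\mathcal W$, and $g=h\Omega$ is holomorphic. We use the generators $\gamma=z$ and the weight $\varphi(w)$. Note that on $X_U$
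\[
 \tau=\sigma([z])+t_M(w),
\]
so that $\tau$ stays in a fixed compact subset of $I$.

\smallskip\noindent\emph{Step 3: averaging.}
Let $\EE$ denote the Haar average over $U$. For fixed $[z]$, the point $[UP(z)]$ is uniformly distributed on $\PP^1$. Each $w$ with $[A(w)]=[UP(z)]$ gives $M$ points of $\hat X_U$ over $[z]$. Hence, for a function $\Phi$ on $\Sigma$ and a top-degree form $\mu$ on $\PP^q$,
\begin{equation}\label{eq:avg}
 \EE\int_{\hat X_U}\Phi\,\mu=M\int_{\PP^q}\mu\int_\Sigma\Phi\,\nu ,
\end{equation}
provided both are nonnegative or both are integrable. In particular $g$ has finite norm for almost every $U$.

Fix a small $\eps>0$ and a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\eps]$ and to $0$ on $[2\eps,+\infty)$. For large $M$, the function $\mathcal Y=Y(w)\chi(\sigma)$ has compact support in $X_U$, and $|\tau-t|\le3\eps$ wherever $\sigma\le2\eps$. The $\omega^q$-measure of $\{\sigma>\eps\}$ tends to $0$. Write $o_\eps(1)$ for a quantity that tends to $0$ with $\eps$. By \eqref{eq:weak} and \eqref{eq:avg},
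\[
 \lim\frac{\EE I_1}{M^2}=\sum\Delta_jh_j\int Y\,d\mathsf c_j,\qquad
 \limsup\frac{\EE I_2}{M^2}\le\sum\Delta_jh_j^2N(t(x_j))\int e^{-\varphi}d\mathsf c_j+o_\eps(1).
\]

For $I_3$, write $\partial\mathcal Y=\chi\,\partial Y+Y\chi'\,\partial\sigma$. By \eqref{eq:avg} and Lemma~\ref{lem:poly}, the second term alone contributes $O(M^2)\int|d\sigma|^2\omega^q=o(M^2)$ to $\EE I_3$. For the first term we integrate along the fibers of $w$. Each fiber is an $M$-fold cover of an open part of a hypersurface of degree $M$ in $\PP^q$, so the integral of $\omega^{q-1}$ over it is at most $M^2$. By the triangle inequality,
\[
 \limsup\frac{\EE I_3}{M^2}\le\frac1\pi\int_\Sigma|\partial_{\bar w}Y|^2\frac{e^\varphi}{C(t)}\,dA+o_\eps(1).
\]
Step 1 gives $|\EE I_1|^2\le\EE I_2\cdot\EE I_3$. Letting $M\to\infty$ and then $\eps\to0$ proves \eqref{eq:claim}.

\smallskip\noindent\emph{Step 4: conclusion.}
Take $\phi$ as in \eqref{eq:phi}, with no $s_j$ equal to a corner of $t$, and take $y\in\mathcal C_c^\infty(x_-,x_+)$. Apply \eqref{eq:claim} on the annulus with $\mathcal Z_l$ removed, with $\varphi=\varphi_l$, $Y=Y_l$ and $h_j=(ye^\phi/N(t))(x_j)$. As $l\to\infty$, Lemma~\ref{lem:punct} gives
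\[
 \sum_j\Delta_j\frac{y^2e^\phi}{N(t)}(x_j)\le\int\frac{(y')^2e^\phi}{C(t)}\,dx+\sum_j\lambda_j\frac{y^2e^\phi}{C(t)}(s_j).
\]
Every smooth convex $t$ is a uniform limit of piecewise linear ones as above, and the second derivatives then converge weakly. So \eqref{eq:H} holds, and Lemma~\ref{lem:dual}(a) proves Theorem~\ref{thm:div}(ii). \qed

\section{The Guan--Zhou condition (proof of Corollary~\ref{cor:GZ})}\label{sec:GZ}

By Theorems~\ref{thm:ext} and \ref{thm:div}, all three statements are about admissibility. For $a=1/D$ and $b=E/D^2$, the difference between the two sides of \eqref{eq:R} is
\begin{equation}\label{eq:GZsol}
 \kappa^2E\,(D^2-CE)/D^4 .
\end{equation}
If $CE\le D^2$, this is nonnegative, and $a/b=D/E$ is nondecreasing with limit $\delta$ at $0$. Hence $(C,D)$ is $\delta$-admissible, and so is $(C,D(-\infty))$ when $D(-\infty)$ is finite.

Conversely, let $(C,N)$ be $\delta$-admissible. For $0\le\lambda<\delta$ put $D_\lambda(s)=\int_s^\infty C(t)e^{\lambda(t-s)}dt$. Take $a,b$ on $[t,s']$, where $t\le s<s'<0$. If $\delta<+\infty$, then $m_\lambda(s')\le(\delta+\eps-\lambda)/C(s')$. For every $\delta$, \eqref{eq:ric} therefore gives $m_\lambda(s)\le1/D_\lambda(s)+o(1)$ as $\eps\to0$ and $s'\to0$. Since $a=m_\lambda+\lambda b$ and $b\le1/C$, a second use of \eqref{eq:ric}, with $\lambda=0$, yields
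\begin{equation}\label{eq:lower}
 N(t)\ge\int_t^sC+\Big(\frac\lambda{C(s)}+\frac1{D_\lambda(s)}\Big)^{-1}\qquad(t\le s<0).
\end{equation}
The case $\lambda=0$ is (i). If $N=D$, or if $N$ is the constant $D(-\infty)$, then \eqref{eq:lower} gives $\lambda/C(s)+1/D_\lambda(s)\ge1/D(s)$, with equality at $\lambda=0$. Differentiating at $\lambda=0$, where $\partial_\lambda D_\lambda=E$, we get $1/C\ge E/D^2$. This proves (ii) and (iii). \qed

\medskip
Since $(D^2-CE)'=-CD-C'E$ and $D^2-CE$ vanishes at $0$, the condition holds for smooth nondecreasing gains such as $e^{qt}$. Here is a simple weight for which it can fail.

\begin{example}\label{ex:step}
Consider extension from $(z_1=0)$ on pseudoconvex domains in $\mathbb D\times\C^{n-1}$, with plurisubharmonic weights. Give the integral of $|F|^2e^{-\varphi}$ an extra factor $A>0$ on $\{|z_1|^2\le r\}$, where $0<r<1$. Then $\delta=+\infty$, $C=Ae^t$ for $t\le s:=\log r$, and $C=e^t$ for $s<t<0$. The best constant is $\pi K$, where
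\[
 K=Ar+r\,\max_{\lambda\ge0}\Big(\frac\lambda A+\frac{1+\lambda}{r^{-1-\lambda}-1}\Big)^{-1}.
\]
This exceeds $\int_IC=Ar+1-r$ exactly when $Ar\,(r-1-\log r)>(1-r)^2$.

The lower bound is \eqref{eq:lower}, applied to continuous minorants of $C$. For the upper bound, fix a maximizing $\lambda$. On $[s,0)$ put
\[
 b=\partial_\lambda D_\lambda/D_\lambda^2,\qquad a=1/D_\lambda+\lambda b .
\]
This pair is $(e^{\lambda t}(\tilde a+\lambda\tilde b),\,e^{\lambda t}\tilde b)$, where $(\tilde a,\tilde b)$ is the solution in \eqref{eq:GZsol} for the increasing gain $Ce^{\lambda t}$. It therefore satisfies \eqref{eq:R} on $(s,0)$. Maximality gives $C(s)b(s)\le1$, with equality if $\lambda>0$. So $a(s)=1/D_\lambda(s)+\lambda/C(s)$.

Continue the pair to $t\le s$ by $a=1/\tilde D$ and $b=\tilde E/\tilde D^2$, where $\tilde D'=-C$, $\tilde E'=-\tilde D$, and the values match at $s$. The function $\tilde D^2-C\tilde E$ is nonincreasing and is nonnegative at $s$. Hence \eqref{eq:R} holds for $t<s$ too, and $a\ge1/\tilde D(-\infty)=1/K$ everywhere. Mollifying $(a,b,1/C)$ gives continuous gains to which Theorem~\ref{thm:ext} applies with this $K$, and we conclude by Fatou's lemma.

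The right-hand side of \eqref{eq:lower} is strictly increasing in the gain. So when $K>\int_IC$, every majorant $\tilde C\ge C$ that satisfies the Guan--Zhou condition has $\int_I\tilde C>K$.
\end{example}

\begin{remark}\label{rmk:compare}
We compare our hypotheses with those of \cite{Alb25}, where $\lambda_h$ and $\Lambda_h$ denote the least and greatest Griffiths curvatures of a metric $h$ in a given direction.

For extension, the conditions there and the bound $\Tr\Theta_{h_Z}\le k\Lambda_{h_Z}$ give
\[
 \ddb(\varphi-\log\det h_Z)\ge\max\big((2+\alpha k)\Lambda_{h_Z},\,-k\Lambda_{h_Z}\big).
\]
Since $\ddb t\ge-\Lambda_{h_Z}$, our condition follows with $\delta=(\alpha-1)k$.

For division with $r_W=1$, the conditions there say that
\[
 (r_V+1)\lambda_{h_V}-\Tr\Theta_V\ge s\,(\Theta_W-\lambda_{h_V})\qquad\text{for }0\le s\le\alpha(r_V-1).
\]
Since $\Xi\ge\lambda_{h_V}-\Theta_W$, the tensor $\Theta'=\Theta_V+s\,\Xi\otimes\Id$ satisfies $\Theta'\ge\frac1{r_V+1}\Tr\Theta'\otimes\Id$ in the sense of Griffiths. By the Demailly--Skoda theorem \cite[Chapter VII]{Dem}, it is Nakano semipositive. So our condition holds with $\delta=(\alpha-1)q$.

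For $r_W\ge2$ the weight has to detect where $\gamma$ drops rank, and $\det(\gamma\gamma^*)$ cannot be replaced by a power of $|\gamma|$ as in the statement of \cite[Theorem B]{Alb25}. Indeed, on the disc $\gamma=\operatorname{diag}(1,z)/\sqrt2$ has $\frac12\le|\gamma|^2\le1$, while $(0,dz)$ is not in its image.
\end{remark}

\end{document}
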